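\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\des}{des}
\newcommand{\pq}[1]{[#1]_{p,q}}
\newcommand{\dd}{\mbox{-}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Short proofs for patterns of type $(1,2)$ or $(2,1)$]
{Short proofs of the Claesson--Mansour formulas\\
for patterns of type $(1,2)$ or $(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The generalized permutation patterns of type $(1,2)$ or $(2,1)$ form
  three symmetry classes. For the first two, Claesson and Mansour
  counted the permutations with exactly one occurrence, by a recursion
  and by a generating function. For the third they obtained the whole
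  distribution as a continued fraction, and closed formulas for one,
  two and three occurrences.

  We give short, self-contained proofs of these results. One
  factorization yields both recursions, and the two generating
  functions are read off from the insertion of a largest letter.
  Removing the smallest letter yields the continued fraction, without
  lattice paths, and a single summation then gives a formula for any
  number of occurrences of a pattern of the third class.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We write $\sym_n$ for the set of words in which each of $1,\dots,n$
appears once, $\sym$ for the union of these sets over $n\ge0$, and
$|\pi|$ for the length of $\pi$. A \emph{descent} of a word
$\pi=a_1\cdots a_n$ is a segment $a_ia_{i+1}$ with $a_i>a_{i+1}$, and
$\des\pi$ is the number of descents.

In the patterns of Babson and Steingr\'{\i}msson \cite{BaSt00}, two
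letters with no dash between them have to be matched by neighbours. Thus
an occurrence of $x\dd yz$ in $\pi$ is a subword $a_ia_ja_{j+1}$ ordered
like $xyz$, and an occurrence of $xy\dd z$ is such a subword
$a_ia_{i+1}a_j$. Their numbers are written $(x\dd yz)\pi$ and
$(xy\dd z)\pi$. These are the patterns of type $(1,2)$ and $(2,1)$.
Reversal and complementation divide them into three orbits,
\begin{align*}
  \text{Class 1:}&\quad 1\dd23,\ \ 32\dd1,\ \ 3\dd21,\ \ 12\dd3,\\
  \text{Class 2:}&\quad 1\dd32,\ \ 23\dd1,\ \ 3\dd12,\ \ 21\dd3,\\
  \text{Class 3:}&\quad 2\dd13,\ \ 31\dd2,\ \ 2\dd31,\ \ 13\dd2,
\end{align*}
so it is enough to study one pattern from each. Claesson \cite{Cl01}
showed that the avoiders are counted by the Bell numbers $B_n$ in
Classes 1 and 2, and by the Catalan numbers $C_n$ in Class 3.

Claesson and Mansour \cite{ClMa02} went beyond avoidance. Their main
results are Theorems~\ref{rec}, \ref{ogf} and \ref{cf} and
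Corollaries~\ref{cf1} and \ref{w123} below. For Classes 1 and 2 they
derive each recursion by its own case analysis of the unique occurrence,
and again by induction on refined counts. The generating functions then
come from iterating functional equations, a calculation that they leave
out. For Class 3 they deduce the continued fraction from one of Clarke,
Steingr\'{\i}msson and Zeng \cite{ClStZe97}. The usual proofs of such
expansions encode permutations as weighted paths
\cite{FrVi79,MeVi94,ShZe12} and apply Flajolet's theory \cite{Fl80}. The
formula for one occurrence is found in \cite{ClMa02} by differentiating
the fraction; those for two and three are stated with the proofs omitted.

Parviainen \cite{Pa06} later gave closed forms for up to eight
occurrences in Class 3. A formula for the whole distribution,
Theorem~\ref{all} below, was conjectured by Corteel and Rubey. It was
proved by Prellberg and Rubey, through a decomposition of weighted
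Motzkin paths and a functional equation, and by Josuat-Verg\`es, through
rook placements; see \cite{CJPR,Jo11,JoRu11}.

We prove all of these statements from the definitions, quoting only
Lagrange inversion, once. Section~\ref{class12} handles Classes 1 and 2
simultaneously. The factorization used for the recursions merges those
that arise in the separate cases of \cite{ClMa02}; what it saves is the
need to locate the occurrence. The generating functions are obtained by
a direct count in a generating tree (see West \cite{We95}), with no
equation to solve. Section~\ref{class3} derives everything about Class 3
from one recurrence. The reduction behind it is one step of the
Fran\c{c}on--Viennot construction \cite{FrVi79}, and passing from a
recurrence to a continued fraction by taking ratios is the method of
Euler and Gauss (see \cite{PeSoZh}). In solving the recurrence we follow
Prodinger \cite{Pr11}, who treated related fractions by exhibiting a
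solution and checking it. Our series $G_1$ appears there in other
variables, as an outcome of Heine's transformation.

\section{Occurrences of a pattern of Class 1 or 2}\label{class12}

Let the pattern be $1\dd23$ or $1\dd32$. A permutation of length $n$ has
$n+1$ gaps, the two ends included. The \emph{gap of} a letter $b$ is the
one just after $b$ if the pattern is $1\dd23$, and the one just before
$b$ if it is $1\dd32$. Call $b$ \emph{active} if a larger letter stands
on the other side of its gap, and let $\ell(b)$ be the number of smaller
letters to the left of $b$. Sorting occurrences by the letter that plays
the role of $2$, we have
\begin{equation}\label{occ}
  \text{number of occurrences}=\sum_{b\text{ active}}\ell(b).
\end{equation}

Let \emph{monotone} mean decreasing for $1\dd23$ and increasing for
$1\dd32$. By \eqref{occ}, a permutation $\sigma1\tau$ avoids the pattern
exactly when $\sigma$ does and $\tau$ is monotone. As in \cite{Cl01}, the
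avoiders are therefore counted by the Bell numbers, which are defined by
$B_0=1$ and $B_{n+1}=\sum_k\binom nkB_k$.

\begin{theorem}[Claesson and Mansour \cite{ClMa02}]\label{rec}
  Let $u_1(n)$ and $v_1(n)$ count the permutations in $\sym_n$ with
  exactly one occurrence of $1\dd23$ and of $1\dd32$, respectively. Then
  $u_1(0)=v_1(0)=0$ and
  \begin{align}
    u_1(n+2)&=2u_1(n+1)+\sum_{k=0}^{n-1}\binom nk
      \bigl[u_1(k+1)+B_{k+1}\bigr] &&(n\ge-1),\label{u}\\
    v_1(n+1)&=v_1(n)+\sum_{k=1}^{n-1}
      \left[\binom nkv_1(k)+\binom{n-1}{k-1}B_k\right] &&(n\ge0).\label{v}
  \end{align}
\end{theorem}

\begin{proof}
  Lengths $0$ and $1$ are trivial. Write $\pi\in\sym_{n+2}$ as
  $\sigma m\tau$, where $m$ is whichever of $1$ and $2$ comes later, and
  let $|\sigma|=k+1$. The letters of $\tau$ have $\ell\ge2$, so none of
  them may be active. Hence $\tau$ must be monotone, which leaves
  $\binom nk$ choices for it. For such $\tau$, \eqref{occ} shows that
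  \emph{$\pi$ has the occurrences of $\sigma$, and one more precisely
  when $m=2$ and $m$ is active.}

  For $1\dd23$, the letter $m=2$ is active unless $k=n$. This is \eqref{u}.

  For $1\dd32$, it is active unless $\sigma$ ends in $1$, and a final $1$
  is part of no occurrence. So $\sigma$ can be chosen in $v_1(k+1)$ ways
  if $m=1$, and in $v_1(k)+B_{k+1}-B_k$ ways if $m=2$. Multiplying by
  $\binom nk$ and summing, with Pascal's rule and the Bell recurrence,
  gives
  $$v_1(n+2)=\sum_{k=0}^{n+1}\binom{n+1}kv_1(k)
    +\sum_{k=0}^{n-1}\binom nkB_{k+1},$$
  which is \eqref{v} with $n+1$ in place of $n$.
\end{proof}

\begin{example}
  With a bar after $\sigma$, the permutations counted by $u_1(4)=7$ are
  $$1|243\quad(k=0),\qquad 13|24,\ 31|24,\ 14|23,\ 41|23\quad(k=1),\qquad
    134|2,\ 234|1\quad(k=2).$$
\end{example}

For the generating functions we use the abbreviations
$$x_i=\frac x{1-ix},\qquad
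  P_k=x_1x_2\cdots x_k=\frac{x^k}{(1-x)(1-2x)\cdots(1-kx)}.$$

\begin{theorem}[Claesson and Mansour \cite{ClMa02}]\label{ogf}
  We have
  $$\sum_{n\ge0}u_1(n)x^n=\sum_{1\le i<k}(k-i)\,x_iP_k,\qquad
    \sum_{n\ge0}v_1(n)x^n=\sum_{1\le i<k}(k-i)\,x_{i-1}P_k.$$
\end{theorem}

\begin{proof}
  Build a permutation by inserting $1,2,3,\dots$ in turn. The new letter
  is inactive, and if it goes into the $j$th gap from the left then it
  has $\ell=j-1$ for ever. Its only effect on the old letters is that
  the owner of that gap, if there is one, is active from then on.

  Define the \emph{level} as the number of letters that are active or
  have $\ell=0$. Call the gaps of these letters, and the one gap without
  an owner, \emph{free}. The first gap is always free. At level $j$ we
  can insert
  \begin{itemize}
  \item[(a)] in the first gap, creating no occurrence and raising the
    level by one;
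  \item[(b)] in one of the $j$ other free gaps, creating no occurrence
    and keeping the level;
  \item[(c)] in a non-free gap, owned by $b$ say, creating $\ell(b)\ge1$
    occurrences and raising the level by one.
  \end{itemize}
  \emph{Stage} $j$ consists of the insertion that raises the level to
  $j$ and the run of insertions (b) after it. Once its opening insertion
  is prescribed, it has generating function $x/(1-jx)=x_j$. (So $P_k$
  counts the avoiders of level $k$; compare \cite{Cl01}.)

  We end with exactly one occurrence if and only if (c) is used exactly
  once, for a letter $b$ that was itself put in the second gap,
  necessarily by (b). Suppose $b$ arrives in stage $i$ and the final
  level is $k$. Since $b$ stays inactive until its gap is used, (c) may
  open any one of the $k-i$ later stages, and all other stages open with
  (a). Each stage $j\ne i$ contributes $x_j$, and the part of stage $i$
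  that starts with the insertion of $b$ contributes $x_i$. This accounts
  for $(k-i)P_k$. There remains the part of stage $i$ before $b$, which
  must leave the second gap free.

  For $1\dd23$ the second gap belongs to the first letter and is always
  free, so the remaining factor is $x_i$. For $1\dd32$ it is free just
  after the stage opens, when it belongs to the former first letter or
  to no letter. Once used, it belongs for the rest of the stage to an
  inactive letter with $\ell=1$. The insertions (b) before $b$ must
  therefore use the other $i-1$ gaps allowed in (b), and the factor is
  $x_{i-1}$.
\end{proof}

\section{Occurrences of a pattern of Class 3}\label{class3}

Let $\pq k=\sum_{i=0}^{k-1}q^ip^{k-1-i}$. In the next theorem the
exponent of $x$ is one more than the number of ascents, as in
\cite{ClMa02}, except that the empty permutation must be given weight~$1$.

\begin{theorem}[Clarke, Steingr\'{\i}msson and Zeng \cite{ClStZe97};
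  Claesson and Mansour \cite{ClMa02}]\label{cf}
  As formal power series in $t$,
  $$\sum_{\pi\in\sym}x^{|\pi|-\des\pi}y^{\des\pi}
    p^{(2\dd31)\pi}q^{(31\dd2)\pi}t^{|\pi|}=
    \cfrac{1}{1-\cfrac{x\pq1t}{1-\cfrac{y\pq1t}{1-\cfrac{x\pq2t}{1-
    \cfrac{y\pq2t}{\quad\ddots}}}}}$$
\end{theorem}

\begin{proof}
  Let $\W_h$ be the set of words obtained from a permutation by writing
  a $0$ directly after $h$ of its letters. Give such a word $w$, with $n$
  positive letters, the weight
  $$x^{n-\des w}\,y^{\des w}\,p^{(2\dd31)w}\,q^{(31\dd2)w}\,t^n,$$
  where an occurrence consists of three different values. Let $E_h$ be
  the total weight of $\W_h$. We want $E_0$.

  For $k\ge1$, let $xF_k$ be the weight of the nonempty words of
  $\W_{k-1}$ that do not have the segment $10$. Writing a $0$ after the
  $1$ turns them into the words of $\W_k$ that do, and merely changes one
  $x$ to $y$. Hence
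  \begin{equation}\label{E}
    E_0=1+xF_1,\qquad E_k=yF_k+xF_{k+1}\quad(k\ge1).
  \end{equation}

  Now take a word counted by $xF_k$. Replace its $1$ by $0$ if it
  directly follows a positive letter, and delete it otherwise. Mark the
  spot, and lower the other positive letters by one. We obtain,
  bijectively, either a word of $\W_k$ with a marked zero, or a word of
  $\W_{k-1}$ with a mark at its beginning or just after a zero. In both
  cases there are $k$ possible marks, with $i=0,\dots,k-1$ zeros to their
  left and $k-1-i$ to their right. The descents are preserved, and so are
  the occurrences whose middle value was not $1$. Those with middle value
  $1$ are lost: one $31\dd2$ for each zero to the left of the $1$, and
  one $2\dd31$ for each zero to its right. The weight is thus divided by
  $xt\,q^ip^{k-1-i}$, and
  \begin{equation}\label{F}
    F_k=\pq k\,t\,(E_{k-1}+E_k).
  \end{equation}

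  Since $E_h$ has order $h$ in $t$, the ratio $R_k=xF_k/E_{k-1}$ is a
  power series in $t$ over $\mathbb Q(x,y,p,q)$ with no constant term. By
  \eqref{F} and \eqref{E},
  $$E_0=\frac1{1-R_1},\qquad
    R_k=\frac{x\pq kt}{1-\pq kt\,E_k/F_k}
       =\cfrac{x\pq kt}{1-\cfrac{y\pq kt}{1-R_{k+1}}},$$
  and the theorem follows by iteration.
\end{proof}

Complementation exchanges $2\dd31$ and $2\dd13$, which gives the
distribution in Class~3.

\begin{corollary}[Claesson and Mansour \cite{ClMa02}]\label{cf1}
  The series $\sum_{\pi\in\sym}p^{(2\dd13)\pi}t^{|\pi|}$ is the continued
  fraction of Theorem~\ref{cf} at $x=y=q=1$.
\end{corollary}

Let $w_r(n)$ count the permutations in $\sym_n$ with exactly $r$
occurrences of $2\dd13$. For fixed $n$ put $c_k=\binom{2n}{n-k}$, which
is zero for $k>n$. Recall that $C_n=c_0-c_1$ and $nC_n=c_1$.

\begin{theorem}[Corteel, Josuat-Verg\`es, Prellberg and Rubey
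  \cite{CJPR,Jo11}]\label{all}
  For $n\ge0$,
  $$(1-p)^n\sum_{r\ge0}w_r(n)p^r
    =C_n-\sum_{i,j\ge1}(-1)^{i+j}\,(c_{i+j-1}-c_{i+j+1})\,p^{ij}.$$
\end{theorem}

\begin{proof}
  Set $x=y=q=1$ and $F_0=1$, and substitute $t=(1-p)s$ with
  $s=z/(1+z)^2$. The left-hand side is then $[s^n]E_0$, while \eqref{E}
  and \eqref{F} give
  \begin{equation}\label{three}
    (1+z)^2F_k=z(1-p^k)(F_{k-1}+2F_k+F_{k+1})\qquad(k\ge1).
  \end{equation}
  Because of the factor $z$ on the right, these equations and $F_0=1$
  determine all the $F_k$, one power of $z$ at a time. We claim that the
  solution is
  $$G_k=(1+z)\sum_{i\ge0}(-z)^i\,g_{i+1}g_{i+2}\cdots g_{i+k},
    \qquad\text{where }g_i=\frac{z(1-p^i)}{1+zp^i}.$$
  Clearly $G_0=1$. From $(z-g_i)/(1+g_i)=zp^i$ we get
  $$(z-g_{i+k})(1+g_i)=p^k(z-g_i)(1+g_{i+k}).$$
  Multiply by $(1+z)(-z)^ig_{i+1}\cdots g_{i+k-1}$ and sum over $i\ge0$.
  As $g_0=0$, the terms $1$, $g_{i+k}$, $g_i$, $g_ig_{i+k}$ turn into
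  $G_{k-1}$, $G_k$, $-zG_k$, $-zG_{k+1}$. Thus
  $$zG_{k-1}-(1+z^2)G_k+zG_{k+1}=p^kz\,(G_{k-1}+2G_k+G_{k+1}),$$
  which is \eqref{three}, and the claim holds. Expanding
  $g_i=z+(1+z)\sum_{j\ge1}(-z)^jp^{ij}$, we find
  $$E_0=1+G_1=1+z+(1+z)^2\sum_{i,j\ge1}(-z)^{i+j-1}p^{ij}.$$
  Lagrange inversion, in the form
  $[s^n]f(z)=[z^n]\,(1-z)(1+z)^{2n-1}f(z)$, now gives the result.
\end{proof}

\begin{corollary}[Claesson and Mansour \cite{ClMa02}]\label{w123}
  We have $w_0(n)=C_n$ and
  $$w_1(n)=\binom{2n}{n-3},\quad
    w_2(n)=\frac{n(n-3)}{2(n+4)}\binom{2n}{n-3},\quad
    w_3(n)=\frac13\binom{n+2}2\binom{2n}{n-5}.$$
\end{corollary}

\begin{proof}
  By Theorem~\ref{all}, $w_r(n)$ is the coefficient of $p^r$ in
  $$(1-p)^{-n}\bigl(C_n-(c_1-c_3)p+2(c_2-c_4)p^2-2(c_3-c_5)p^3
    +\cdots\bigr).$$
  So $w_0(n)=C_n$ and $w_1(n)=nC_n-c_1+c_3=c_3$. In the next two
  coefficients we repeatedly eliminate the first term by
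  $(n-k)c_k=(n+k+1)c_{k+1}$:
  \begin{align*}
    2w_2(n)&=-(n-1)c_1+4c_2+2nc_3-4c_4\\
      &=-(n-2)c_2+2nc_3-4c_4=(n-3)c_3-4c_4=nc_4,\\[1ex]
    6w_3(n)&=-2(n+1)(n-1)c_1+12nc_2+3(n^2+n-4)c_3-12nc_4+12c_5\\
      &=-2(n-1)(n-2)c_2+3(n^2+n-4)c_3-12nc_4+12c_5\\
      &=(n+2)(n-3)c_3-12nc_4+12c_5\\
      &=(n-2)(n-4)c_4+12c_5=(n+1)(n+2)c_5.
  \end{align*}
  Finally, $c_4=\frac{n-3}{n+4}\,c_3$.
\end{proof}

We close with a question. Claesson and Mansour also sketch functional
equations for two occurrences in Classes 1 and 2, which we have not
treated. The rules (a)--(c) in the proof of Theorem~\ref{ogf} hold for
all permutations. Do they lead to a compact generating function for $r$
occurrences, uniform in $r$, as Theorem~\ref{all} is for Class~3?

\end{document}
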